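\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\newtheorem{Fact}[Cor]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\N{{\mathbb N}} \def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}} \def\C{{\mathbb C}} \def\K{{\mathbb K}}
\def\F{{\mathbb F}} \def\Qm{{\mathbb Q}^\flat} \def\sR{{}^*{\mathbb R}}
\def\cF{{\mathcal F}} \def\cG{{\mathcal G}} \def\cL{{\mathcal L}}
\def\cO{{\mathcal O}} \def\fm{{\mathfrak m}}
\def\const{\operatorname{const}} \def\poly{\operatorname{poly}}
\def\ord{\operatorname{ord}}
\def\secref#1{\S\ref{#1}}

\begin{document}

\title[Height bounds for generic power functions]{Height bounds and
  polynomial-time decidability for generic power functions}
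\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sets defined by Pfaffian functions satisfy many of the geometric
  estimates known for semialgebraic sets. These estimates say nothing
  about the size of the numbers that a formula can define, and the
  algorithms based on them need an oracle for deciding signs.

  We supply the missing arithmetic estimate for the real field with a
  power function $x^\alpha$, for almost every $\alpha$. A non-zero
  number defined by a quantified formula of degree $D$ and height $H$,
  in a fixed number of variables, has absolute value at least
  $H^{-\poly(D)}$. It follows that sentences in a fixed number of
  variables can be decided by a Turing machine in polynomial time,
  given the digits of $\alpha$. The same holds for computing the Betti
  numbers of compact definable sets. The exceptional exponents form a
  set of Hausdorff dimension zero, and we construct a non-exceptional
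  one whose digits are computable in polynomial space.
\end{abstract}

\maketitle

\section{Statement of the main results}

\subsection{Setup}

Write $I=[0,1]$ and fix exponents
$\alpha=(\alpha_1,\ldots,\alpha_r)\in(1,\infty)^r$. By $x^{\alpha_j}$
we mean the $C^1$ function $|x|^{\alpha_j}$, applied coordinatewise
when $x$ is a tuple. The \emph{height} of an integer polynomial is the
sum of the absolute values of its coefficients.

\begin{Def}[Terms and formulas]
  A \emph{term} in the variables $x$ is a function
  $P(\alpha,x,x^{\alpha_1},\ldots,x^{\alpha_r})$, where $P$ is an
  integer polynomial. Its degree and height are those of $P$. A
  \emph{formula} is a Boolean combination of conditions $P=0$ and
  $P>0$ on terms, preceded by any string of quantifiers. All variables
  range over $I$. Given integers $D,H\ge2$, the formula has
  \emph{format} $\cF$, \emph{degree} $D$ and \emph{height} $H$ if it
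  has at most $\cF$ variables, free or bound, and each of its terms
  has degree at most $D$ and height at most $H$.
\end{Def}

\begin{Rem}\label{rem:line}
  The powers are unrestricted, because $I$ contains the singular point
  $0$. Indeed, every real number is $\pm t$ or $\pm1/t$ with $t\in I$.
  Record the case in two extra variables and clear denominators. This
  turns a formula with variables in $\R$ into one with variables in
  $I$, and multiplies its format, degree and length by constants
  depending only on $\cF$ and $r$. We therefore use real variables
  freely. The assumption $\alpha_j>1$ is also harmless, since integers
  may be added to the exponents.
\end{Rem}

As in \cite{bv}, $\const(\cF)$ stands for a quantity bounded in terms
of $\cF$, and $\poly_\cF(D)$ for one bounded by $D^{\const(\cF)}$.
Here the bounds may also depend on $\alpha$.

\subsection{A Liouville inequality}

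Our results hold for exponents that we call \emph{Diophantine}. Roughly,
these are the exponents that are not approximated too well by solutions
of exponential-polynomial systems over $\Z$; see
Definition~\ref{def:dioph}. The main result is the following.

\begin{Thm}\label{thm:main}
  Let $\alpha$ be Diophantine. If a formula of format $\cF$, degree $D$
  and height $H$ defines a single number $c\ne0$, then
  \begin{equation*}
    |c|\ge H^{-\poly_\cF(D)}.
  \end{equation*}
\end{Thm}

For variables in $\R$ we also get $|c|\le H^{\poly_\cF(D)}$, by
considering $1/c$. The dependence on $D$ and $H$ has the same shape as
for real algebraic numbers, and there is no dependence on the number of
terms in the formula. Theorem~\ref{thm:main} is proved
in~\secref{sec:proof-main}. The next statement, proved
in~\secref{sec:proof-generic}, shows that its hypothesis is mild.

\begin{Thm}\label{thm:generic}
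  Almost every $\alpha$ is Diophantine. For $r=1$ the exceptions form a
  set of Hausdorff dimension zero, and there is a Diophantine
  $\alpha\in(1,2)$ whose first $n$ binary digits are computable in
  space $n^{O(1)}$.
\end{Thm}

Some hypothesis is needed: if $\alpha$ is a Liouville number, then the
numbers $q\alpha-p$ already violate Theorem~\ref{thm:main}.

\subsection{The decision problem}

An algorithm below is a Turing machine with a read-only tape holding the
binary digits of $\alpha$. Polynomials are written densely, with binary
coefficients, so that $D$ and $\log H$ are bounded by the length of the
input.

\begin{Thm}\label{thm:decision}
  Let $\alpha$ be Diophantine. For every $\cF$ there is a
  polynomial-time algorithm deciding the truth of sentences of format
  $\cF$.
\end{Thm}

The proof is in~\secref{sec:proof-decision}. The sentences
$2^n\alpha_j-m>0$ determine the digits of $\alpha$. So the theory in a
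fixed format is polynomial-time equivalent to the binary expansion of
$\alpha$, and the tape cannot be dispensed with in general. In
particular this theory has circuits of polynomial size. For the exponent
constructed in Theorem~\ref{thm:generic} it lies in PSPACE, with no
auxiliary input at all.

\subsection{Computing homologies}

Betti numbers are not expressed in any evident way by formulas of
bounded format. They can nevertheless be computed within the same time
bound.

\begin{Thm}\label{thm:betti}
  Let $\alpha$ be Diophantine. For every $\cF$ there is a
  polynomial-time algorithm which, given a formula of format $\cF$
  defining a closed set $X\subset I^n$, computes the Betti numbers of
  $X$.
\end{Thm}

The proof is in~\secref{sec:proof-betti}.

\subsection{Applications and motivation}

Quantitative semialgebraic geometry has three parameters: the number of
variables, the degree and the height. Binyamini and Vorobjov \cite{bv}
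showed that the restricted sub-Pfaffian sets behave like semialgebraic
sets with respect to the first two. Binyamini, Carmon and Novikov
\cite{bcn} proved the corresponding result for the unrestricted
exponential, and hence for powers. These theorems allow arbitrary real
coefficients. They bound the number of cells in a decomposition, but not
how thin a cell may be. Our aim is to add the third parameter, which is
the one needed in order to compute.

Any numerical invariant with a first-order definition is covered by
Theorem~\ref{thm:main}. Examples are the distance between two disjoint
compact sets and the radius of the largest ball in an open set. As a
further example, here is a \L ojasiewicz inequality in which both the
exponent and the constant are controlled.

\begin{Cor}
  Let $\alpha$ be Diophantine, let $X\subset I^n$ be closed, and let
  $f,g:X\to I$ be continuous functions whose graphs have format $\cF$,
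  degree $D$ and height $H$. If $g$ vanishes wherever $f$ does, then
  $f\ge(g/H)^M$ on $X$ with $M=\poly_\cF(D)$.
\end{Cor}
\begin{proof}
  Suppose $g(x)>0$ and put $t=\lceil H/g(x)\rceil\le(H/g(x))^2$. The
  minimum of $f$ on $\{tg\ge1\}$ is positive. It is defined by a formula
  of format $\const(\cF)$, degree $D$ and height $t+1$. Therefore
  $f(x)\ge t^{-\poly_\cF(D)}$.
\end{proof}

\subsection{Comparison with previous results}

The cell decomposition algorithm of Gabrielov and Vorobjov \cite{gv}
runs on a real number machine with an oracle for the consistency of
Pfaffian systems. Removing such oracles is a problem of transcendence
theory. Macintyre and Wilkie \cite{mw} proved that the real exponential
field is decidable if Schanuel's conjecture holds. Bays, Kirby and
Wilkie \cite{bkw} proved the analog of that conjecture for all but
countably many power functions. The result closest to ours builds on
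their theorem.

\begin{Fact}[Jones and Servi \cite{js}]
  If $\alpha\in\R$ is computable and is not definable without
  parameters in the real exponential field, then the theory of the real
  field with $x^\alpha$ is decidable.
\end{Fact}

This gives no bound on the running time, nor on the size of definable
numbers. See \cite{miller} for a general approach to decidability
without time bounds. Oracle-free complexity bounds are known for
univariate problems involving one exponential \cite{bjs}, and for the
existential theory of the reals with a predicate for the integer powers
of a fixed number \cite{gm}. We know of no earlier polynomial-time
procedure for quantified sentences involving a transcendental Pfaffian
function. Lower bounds for non-zero exponential-logarithmic constants
have been the subject of conjectures such as \cite{richardson}. Heights
also enter the conjectures of \cite{bhks}, which concern the number of
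algebraic relations on a definable set.

Theorem~\ref{thm:main} does not follow directly from a quantitative
version of \cite{bkw}. A Schanuel inequality concerns multiplicatively
independent numbers, and the difficult case is that of numbers
satisfying a multiplicative relation to very high precision, but not
exactly. We prove a differential form of the Schanuel inequality at
every precision, following the methods of \cite{ax,bkw}. Comparing
consecutive precisions then gives a valuation inequality. It is modeled
on Wilkie's \cite{wilkie}, but concerns formulas of unbounded degree and
height. Quantifiers are treated by iterated limits, in the spirit of
Gabrielov's relative closure \cite{gabrielov}. This reduces exact
questions to approximate ones, of the kind studied in \cite{gac}. As in
\cite{bv}, no step is allowed to make the number of variables depend on
$D$.

\begin{Rem}
  The proof of Theorem~\ref{thm:main} uses an ultrapower, and we do not
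  obtain an explicit dependence on $\cF$. We do not show that any
  classical constant is Diophantine, and we prove no height bound or
  decision procedure for the exponential function itself.
\end{Rem}

\section{Preliminaries}

We begin with four standard facts.

\begin{Fact}[{\cite[Chapters 5, 11, 12 and 14]{bpr}}]\label{fact:qe}
  Consider a first-order formula over the real field, in $N$ variables,
  with $s$ integer polynomials of degree at most $D$ and height at most
  $H$. It is equivalent to a quantifier-free formula with
  $\poly_N(sD)$ integer polynomials of degree $\poly_N(D)$ and height
  $H^{\poly_N(D)}$. The set it defines has a cylindrical decomposition
  obeying the same bounds. For fixed $N$ these objects, as well as
  triangulations of pairs of compact semialgebraic sets, are computable
  in polynomial time. The exponents are at most $2^{O(N)}$.
\end{Fact}

\begin{Fact}[\cite{khov,wilkie}]\label{fact:khov}
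  The real exponential field is o-minimal. A subset of $\R^N$ given by
  $\const(N)$ equations and inequalities on real polynomials of degree
  at most $D$ in $x$ and $e^{x_1},\ldots,e^{x_N}$ has $\poly_N(D)$
  connected components.
\end{Fact}

\begin{Fact}[Inverse function theorem]\label{fact:newton}
  There is $\gamma=\const(N)$ with the following property. Let $R\ge2$,
  and let $f$ be a $C^2$ map from the ball of radius $1/R$ about
  $w\in\R^N$ to $\R^c$, with first and second derivatives bounded by
  $R$. Suppose that a $c\times c$ minor of $df(w)$ has absolute value at
  least $1/R$, and that $|f(w)|\le R^{-2\gamma}$. Then $f$ has a zero
  $w'$ with $|w'-w|\le R^\gamma|f(w)|$, at which this minor has absolute
  value at least $1/(2R)$.
\end{Fact}

\begin{Fact}[{\cite[Chapter 2]{clarke}}]\label{fact:clarke}
  Let $U:\R^n\to\R$ be locally Lipschitz. Its generalized gradient
  $\partial U(x)$ is the convex hull of the limits of $\nabla U(x')$ as
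  $x'\to x$, and $x'$ may be required to avoid any given null set. If
  $U(x')\ge U(x)+\xi\cdot(x'-x)+o(|x'-x|)$, then $\xi\in\partial U(x)$.
\end{Fact}

We now define the class of exponents. Let $N\ge r$, and write
$a=(a_1,\ldots,a_r)$ for the first $r$ coordinates of $x\in\R^N$. An
\emph{$(N,D,H)$-system} is a list $f=(f_1,\ldots,f_c)$ with $c\le N$.
Each $f_i$ is either an integer polynomial of degree at most $D$ and
height at most $H$, or a function $x_l-e^{x_m}$. A zero $x$ of $f$ is
\emph{critical} if
\begin{itemize}
\item $x\in[-H,H]^N$, and some $c\times c$ minor of $df(x)$ has absolute
  value at least $1/H$;
\item $da_1,\ldots,da_r,df_1,\ldots,df_c$ are linearly dependent at $x$.
\end{itemize}
Let $Z_f\subset\R^r$ be the set of values of $a$ at the critical zeros.

\begin{Def}[Diophantine exponents]\label{def:dioph}
  The tuple $\alpha$ is \emph{Diophantine} if for every $N\ge r$ there
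  is $k$ such that the following hold for all integers $D,H\ge2$.
  \begin{enumerate}
  \item[(D1)] $|\chi(\alpha)|\ge H^{-D^k}$ for every non-zero
    $\chi\in\Z[a]$ of degree at most $D$ and height at most $H$.
  \item[(D2)] $\alpha+te_j\notin Z_f$ for every $(N,D,H)$-system $f$,
    every coordinate vector $e_j$ and every $|t|<H^{-D^k}$.
  \end{enumerate}
\end{Def}

\section{Definable sets as limits of min-max expressions}

In this section $\alpha$ is arbitrary. Besides the variables $x_i\in I$
we use \emph{parameters} $\lambda,\mu,\nu$ ranging over $[1,\infty)$, on
which terms may depend polynomially.

\begin{Def}[Expressions]
  A \emph{basic expression} is obtained from terms by any number of
  applications of $\min$ and $\max$. An \emph{expression} is obtained
  from basic expressions by the operations
  \begin{equation}\label{eq:ops}
    U+V,\qquad -U,\qquad \lambda U,\qquad \min(U,V),\qquad
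    \min_{x_i\in I}U.
  \end{equation}
  Its format is the total number of variables, parameters and
  operations~\eqref{eq:ops}. Its degree and height are bounds for those
  of its terms.
\end{Def}

The graph of a basic expression is quantifier-free. Hence the graph of
an expression of format $\cF$ is defined by a formula of format
$\const(\cF)$ and of comparable degree, height and length.

For $X\subset I^n$ let $d_X(x)$ be the minimum of $1$ and the distance
from $x$ to $X$ in the maximum norm. For a sentence we have $n=0$, and
$d_X$ is $0$ or $1$ according as the sentence is true or false.

\begin{Prop}\label{prop:limit}
  Let $X\subset I^n$ be defined by a formula of format $\cF$, degree $D$
  and height $H$. There is an expression $U$ of format $\const(\cF)$,
  degree $D+1$ and height $H+1$ such that
  \begin{equation}\label{eq:limit}
    d_X(x)=\lim_{\lambda_1\to\infty}\cdots\lim_{\lambda_s\to\infty}
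    U(x;\lambda_1,\ldots,\lambda_s).
  \end{equation}
  Each limit is uniform in $x\in I^n$ when the remaining parameters are
  fixed. For fixed $\cF$ one can compute $U$ in polynomial time.
\end{Prop}

\begin{proof}
  Call $f(x;\mu)$ a \emph{limit function} if it is an iterated limit as
  in~\eqref{eq:limit}, with some parameters $\mu$ left free. Limit
  functions are continuous in $x$. They are closed under the
  operations~\eqref{eq:ops}, which are continuous for uniform
  convergence; for the binary operations one first makes the two lists
  of limit parameters disjoint.

  Call a family of closed sets $A_\mu\subset I^n$ \emph{presentable} if
  it is the family of zero sets of a limit function $f\ge0$. Then
  \begin{equation*}
    d_{A_\mu}(x)=\lim_{\lambda\to\infty}
    \min\Big(1,\ \min_{y\in I^n}\big(|x-y|+\lambda f(y;\mu)\big)\Big)
  \end{equation*}
  is a limit function. The convergence is uniform because all the
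  functions involved are $1$-Lipschitz in $x$. Presentable families are
  closed under union, intersection and projection. If $A_\mu$ is
  monotone in one parameter, then $d_{A_\mu}$ converges uniformly as
  that parameter tends to infinity. So the closure of the union of an
  increasing family, and the intersection of a decreasing family, are
  presentable.

  Call $X$ \emph{exhaustible} if it is the union of an increasing
  presentable family $X_\mu$, $\mu\ge1$. Exhaustible sets are closed
  under union, intersection and projection. The complement of a
  presentable set $A$ is exhausted by $\{\mu d_A\ge1\}$. Now take a
  quantifier-free formula, and write it using only $\wedge$, $\vee$ and
  atoms $P\ge0$, $P>0$. Replace these by $\min$, $\max$, $P$ and
  $\mu P-1$ respectively. We get a basic expression $E$ such that
  $\{E\ge0\}$ exhausts the set defined by the formula.

  It remains to exhaust the complement of an exhaustible set $X$. The
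  set $X\setminus X_\mu$ is the increasing union over $\nu$ of
  $X_\nu\cap\{\nu d_{X_\mu}\ge1\}$. Therefore
  \begin{equation*}
    B:=\bigcap_\mu\overline{X\setminus X_\mu}
  \end{equation*}
  is presentable. It contains $\overline X\setminus X$, since each
  $X_\mu$ is closed. Putting $X'=X\cap B$ we obtain
  \begin{equation}\label{eq:complement}
    I^n\setminus X=(I^n\setminus\overline X)\cup
    \big(B\cap(I^n\setminus X')\big).
  \end{equation}
  By o-minimality, $X$ has a finite partition into cells on which the
  function $\inf\{\mu:x\in X_\mu\}$ is continuous. If a point lies in
  none of the frontiers $\overline C\setminus C$ of these cells, then
  this function is bounded near it, and the point is not in $B$. Hence
  $\dim X'<\dim X$ unless $X$ is empty. Applying~\eqref{eq:complement}
  $n+1$ times, we reach the empty set.

  Thus the set $X$ of the statement is exhaustible, so $\overline X$ is
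  presentable and $d_X$ is a limit function. Starting from $E$, the
  construction has $\const(\cF)$ steps, which depend only on $n$ and on
  the string of quantifiers. This gives the bounds.
\end{proof}

The next proposition removes the minima. The value of an expression is
always a critical value of a single term.

\begin{Prop}\label{prop:critical}
  Let $U(x;\lambda)$ be an expression of format $\cF$, degree $D$ and
  height $H$. There is a finite set $\cG$ of terms $G(x,y;\lambda)$,
  each with $\const(\cF)$ variables, degree $D+\const(\cF)$ and height
  $\const(\cF)H$, with the following property. For all $\lambda$,
  $x\in\R^n$ and $\xi\in\partial_xU(x;\lambda)$ there are $G\in\cG$ and
  a point $y$ with coordinates in $I$ such that at $(x,y;\lambda)$
  \begin{equation}\label{eq:critical}
    G=U,\qquad \nabla_xG=\xi,\qquad \nabla_yG=0.
  \end{equation}
\end{Prop}

\begin{proof}
  It is enough to achieve~\eqref{eq:critical} for almost every $x$, with
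  $\xi=\nabla U(x)$. Indeed, terms are $C^1$ and $y$ stays in a compact
  set, so \eqref{eq:critical} then holds for limits of gradients. By
  Fact~\ref{fact:clarke} and Carath\'eodory's theorem, any
  $\xi\in\partial U(x)$ is a convex combination of $n+1$ such limits.
  If these are realized by $G_0,\ldots,G_n$, in disjoint lists of
  variables $y$, then $\xi$ is realized by
  \begin{equation*}
    G_0+\sum_{i=1}^nw_i(G_i-G_0),
  \end{equation*}
  with the weights $w_i$ added to the list $y$. The derivatives in $w_i$
  vanish because all the $G_i$ take the value $U(x)$.

  We now use induction on the number of operations. At almost every
  point a basic expression has the value and gradient of one of its
  terms, and $\min(U,V)$ has those of $U$ or of $V$. The first three
  operations in~\eqref{eq:ops} can be applied directly to the terms $G$.

  Finally let $U(x)=\min_{t\in I}V(x,t)$. Let $U$ be differentiable at
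  $x$, and let the minimum be attained at $t$. For $t'\in I$,
  \begin{equation*}
    V(x',t')\ge U(x')=V(x,t)+\nabla U(x)\cdot(x'-x)+o(|x'-x|).
  \end{equation*}
  If $0<t<1$ then $(\nabla U(x),0)\in\partial V(x,t)$. We use the terms
  for $V$, with $t$ added to the list $y$. If $t$ is $0$ or $1$, then
  $\nabla U(x)$ is a generalized gradient of the expression
  $V(\cdot,t)$, to which the induction also applies.
\end{proof}

\section{A valuation inequality}

This section contains the main step in the proof of
Theorem~\ref{thm:main}, namely Proposition~\ref{prop:valuation}.

\subsection{Ax's theorem with polynomial bounds}

The following lemma uses the argument of Ax \cite{ax}, with the degrees
recorded. For the existence of some uniform bound, compare
\cite{zilber}.

\begin{Lem}\label{lem:ax}
  Let $V\subset\C^N$ be an irreducible component of
  $\{P_1=\cdots=P_c=0\}$, where $\deg P_i\le D$ and the $dP_i$ are
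  independent at a general point of $V$. Let $y_1,\ldots,y_q$ and
  $z_1,\ldots,z_q$ be distinct coordinates, with no $y_i$ identically
  zero on $V$. Put $E=\C(V)$, and let $\Theta\subset\Omega_{E/\C}$ be
  the $E$-span of the forms $\omega_i=dy_i/y_i-dz_i$. There is a
  subspace $\Lambda\subset\Q^q$, spanned by integer vectors of size
  $\poly_N(D)$, such that:
  \begin{enumerate}
  \item if $b\in E^q$ and $b\cdot\omega=0$, then
    $b\in\Lambda\otimes E$;
  \item $d(m\cdot z)\in\Theta$ for every $m\in\Lambda$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  For a subfield $\C\subset C\subset E$ let $dC$ be the $E$-span of the
  differentials of its elements, and put
  $R(C)=\{b\in E^q:b\cdot\omega\in dC\}$. We construct fields
  $\C=C_0\subset C_1\subset\cdots\subset C_{q+1}$ with
  $dC_j\subset\Theta$. Each will be generated by $\const(N)$ rational
  functions of degree $\poly_N(D)$.

  Given $C_j$, choose $f_t$ among its generators so that the $df_t$ form
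  a basis of $dC_j$. Complete this to a basis of $\Theta$ by forms
  $\omega_i$, $i\in J$. For $l\notin J$ write
  \begin{equation*}
    \omega_l=\sum_{i\in J}b_{li}\,\omega_i+\sum_tb'_{lt}\,df_t,
  \end{equation*}
  and let $C_{j+1}$ be generated over $C_j$ by the $b_{li}$. Their
  degrees are $\poly_N(D)$ by Cramer's rule. The forms $\omega_i$ and
  $df_t$ are closed, so
  $\sum db_{li}\wedge\omega_i+\sum db'_{lt}\wedge df_t=0$. By Cartan's
  lemma $db_{li}\in\Theta$, as required.

  The vectors $e_l-\sum_ib_{li}e_i$ form a basis of $R(C_j)$. The spaces
  $R(C_j)$ increase, so $R(C_j)=R(C_{j+1})$ for some $j\le q$. Put
  $C=C_{j+1}$. Then $R(C)$ has a basis in $C^q$.

  Choose a transcendence basis $x_1,\ldots,x_e$ of $E/C$ among the
  coordinates, and put $C^{(i)}=C(x_l:l\ne i)$. Each place $p$ of the
  one-variable function field $E/C^{(i)}$ gives a vector
  $\ord_p(y)\in\Z^q$. Its $l$-th entry is zero if $y_l$ is algebraic
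  over $C^{(i)}$. Otherwise the entry is bounded by
  $[E:C^{(i)}(y_l)]$, which is $\poly_N(D)$ by B\'ezout's theorem. Let
  $\Lambda$ be the annihilator of these vectors, for all $i$ and $p$. By
  Cramer's rule it has generators of the required size.

  If $b\in R(C)\cap C^q$, then $\sum b_l\,dy_l/y_l=d(b\cdot z)$ in
  $\Omega_{E/C^{(i)}}$. Taking residues gives $b\cdot\ord_p(y)=0$. Hence
  $R(\C)\subset R(C)\subset\Lambda\otimes E$, which is (1). If
  $m\in\Lambda\cap\Z^q$, then $y^m$ has no zeros or poles, so it is
  algebraic over every $C^{(i)}$. Thus $d(y^m)\in dC\subset\Theta$, and
  (2) follows from $d(m\cdot z)=d(y^m)/y^m-m\cdot\omega$.
\end{proof}

\subsection{Scales and shadows}

For the rest of this section $\alpha$ is Diophantine. We work in an
ultrapower $\sR$ of $\R$ along a non-principal ultrafilter on $\N$.
Standard theorems apply to internal objects by transfer. The number of
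variables is always a standard integer. Fix $D,H\in{}^*\N$ with
$D,H\ge2$.

A number is \emph{moderate} if its absolute value is at most $D^k$ for a
standard $k$. For $h\ge H$ put
\begin{equation*}
  \cO(h)=\{x\in\sR:|x|\le h^M\text{ for some moderate }M\}.
\end{equation*}
We call these convex valuation rings \emph{scales}. They are linearly
ordered by inclusion. The maximal ideal of a scale $\cO$ is denoted by
$\fm$, and congruence modulo $\fm$ by $\equiv$.

An internal polynomial over ${}^*\Z$ is \emph{admissible} if its degree
is moderate and its height lies in $\cO(H)$. Sums, products, derivatives
and resultants of admissible polynomials are admissible. So are their
factors, by Gelfond's inequality. Admissible polynomials map $\cO^N$ to
$\cO$ and respect $\equiv$. A tuple in $\cO$ is \emph{free} for $\cO$ if
every non-zero admissible polynomial takes a unit value at it.

By (D1), $\alpha$ is free for every scale. Let $\Qm$ be the field of
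quotients of moderate integers, and let $\K=\Qm(\alpha)$. We identify
$\K$ with the field of rational functions $\Qm(a)$. Applying (D1) to
polynomials of standard degree and moderate height, we see that
\begin{equation}\label{eq:K}
  \text{every element of $\K$ is moderate.}
\end{equation}

\begin{Lem}\label{lem:elim}
  Let $P_1,\ldots,P_c$ be admissible polynomials in $N$ variables. Let
  $V\subset\sR^N$ be the set of their common zeros at which the $dP_i$
  are independent. Any $N-c+1$ quotients of admissible polynomials
  satisfy a non-zero admissible equation at all points of $V$ where they
  are defined.
\end{Lem}
\begin{proof}
  The image of $V$ under these functions is semialgebraic with empty
  interior. Describe it by Fact~\ref{fact:qe}, and take the product of
  the non-zero polynomials in the description.
\end{proof}

\begin{Lem}\label{lem:dominant}
  Let $v$ be free for $\cO$. Let $g$ be a tuple of positive numbers such
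  that $g^m$ is not a unit of $\cO$ for any non-zero moderate integer
  vector $m$. If $Q\ne0$ is admissible, then $Q(v,g)$ is a unit of $\cO$
  times a monomial in $g$ of moderate degree.
\end{Lem}
\begin{proof}
  Write $Q(v,g)=\sum Q_m(v)g^m$, omitting the zero polynomials $Q_m$.
  Each $Q_m(v)$ is a unit. The ratio of any other summand to the largest
  one lies in $\fm$, and the number of summands is moderate.
\end{proof}

\begin{Lem}\label{lem:shadow}
  Let $w\in\cO^N$, and suppose that $(w_1,\ldots,w_d)$ is a maximal free
  subtuple. There are admissible polynomials $P=(P_{d+1},\ldots,P_N)$
  such that $P(w)\equiv0$ and
  $\det(\partial P_i/\partial x_j)_{i,j>d}$ is a unit at $w$. They have
  a common zero $w'\equiv w$. If $W$ is the germ of $\{P=0\}$ at any
  such zero, then for every admissible $Q$
  \begin{equation}\label{eq:shadow}
    Q(w)\equiv0\quad\Longleftrightarrow\quad Q|_W=0.
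  \end{equation}
\end{Lem}
\begin{proof}
  For $j>d$, some non-zero admissible $P_j(x_1,\ldots,x_d,x_j)$ takes a
  value in $\fm$ at $w$. It has moderately many irreducible factors of
  positive degree, and the smallest of their values at $w$ also lies in
  $\fm$. So we may take $P_j$ irreducible. It involves $x_j$, by
  freeness. The resultant of $P_j$ and $\partial P_j/\partial x_j$ with
  respect to $x_j$ is a non-zero admissible polynomial in
  $x_1,\ldots,x_d$, hence a unit at $w$. It is a combination of $P_j$
  and $\partial P_j/\partial x_j$ with admissible coefficients.
  Therefore $\partial P_j/\partial x_j$ is a unit at $w$. The zero $w'$
  exists by Fact~\ref{fact:newton}.

  If $Q|_W=0$ then $Q(w)\equiv Q(w')=0$. Conversely let $Q(w)\equiv0$.
  By Lemma~\ref{lem:elim} there is a non-zero admissible relation
  $R(x_1,\ldots,x_d,Q)=0$ on $W$. Since $W$ is the germ of an analytic
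  manifold, we may take $R$ irreducible. Now
  $R(w_1,\ldots,w_d,0)\equiv0$, so $R(x_1,\ldots,x_d,0)$ is the zero
  polynomial. Hence $R$ is its last variable up to sign, and $Q|_W=0$.
\end{proof}

We call $W$ a \emph{shadow} of $w$ at the scale $\cO$. All our tuples
begin with $\alpha$, and we always include $\alpha$ in the free
subtuple. The corresponding coordinates are denoted by $a$, so the
$da_j$ are independent on $W$.

Consider differential forms $\theta_i$ whose coefficients are quotients
of admissible polynomials, with denominators that are units at $w$.
By~\eqref{eq:shadow} there are just two possibilities. Either the matrix
with rows $dP,\theta$ has a minor of full row size that is a unit at
$w$, or its rows are dependent at every point of $W$. In the first case
we say that the $\theta_i$ are \emph{independent on $W$}. This is the
same as linear independence over the field of rational functions on $W$.

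\subsection{The Schanuel inequality at every scale}

For $\kappa\in\K^q$ put
\begin{equation*}
  \eta_\kappa=\sum_{l=1}^q\kappa_l(a)\,\frac{dy_l}{y_l}.
\end{equation*}

\begin{Prop}\label{prop:schanuel}
  Let $\cO$ be a scale and $w=(\alpha,y,v)\in\cO^N$, where
  $y_1,\ldots,y_q$ are positive units. Suppose that
  $m\cdot\log y\notin\fm$ for all non-zero $m\in(\Qm)^q$. Let
  $\kappa^1,\ldots,\kappa^\rho\in\K^q$ be linearly independent vectors
  with $\kappa^i\cdot\log y\in\fm$. Then
  $da_1,\ldots,da_r,\eta_{\kappa^1},\ldots,\eta_{\kappa^\rho}$ are
  independent on a shadow of $w$.
\end{Prop}

\begin{proof}
  We may append $z=\log y\in\cO^q$ to the tuple $w$. Indeed,
  by~\eqref{eq:shadow} the equations of the old shadow hold on the new
  one, and a dependence on the old shadow gives one on the new. Let
  $W=\{P=0\}$ be the new shadow. Let $\Theta$ be the span of the forms
  $\omega_i=dy_i/y_i-dz_i$ on $W$. We first show that
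  \begin{equation}\label{eq:move}
    da_1,\ldots,da_r\text{ are independent modulo }\Theta.
  \end{equation}

  Suppose not. Choose a basis of $\Theta$ among the $\omega_i$, and a
  minimal subset $\{\omega_i:i\in J\}$ of it that is dependent together
  with the $da_j$. The dependence is unique up to a scalar, and involves
  some $da_j$. Omitting this $da_j$ leaves an independent family. At $w$
  we have $y_i=e^{z_i}$ and $d(y_i-e^{z_i})=y_i\omega_i$. So
  Fact~\ref{fact:newton} gives a point $w'\equiv w$ satisfying
  \begin{equation*}
    P=0,\qquad y_i=e^{z_i}\quad(i\in J),\qquad
    a_i=\alpha_i\quad(i\ne j).
  \end{equation*}
  Let $f$ consist of $P$ and the functions $y_i-e^{z_i}$, $i\in J$. A
  maximal minor of $df(w')$ is a unit. By~\eqref{eq:shadow}, applied to
  the germ at $w'$, the forms $da,df$ are dependent at $w'$. Thus $w'$
  is a critical zero of an $(N+q,D',H')$-system, with $D'$ moderate and
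  $H'\in\cO$. But $a(w')=\alpha+te_j$ with $t\in\fm$. This contradicts
  (D2) and proves~\eqref{eq:move}.

  Apply Lemma~\ref{lem:ax} to the complex Zariski closure of $W$, with
  function field $E$. The resulting space is spanned by moderate integer
  vectors. Let $\Lambda$ be their span over $\Qm$. Suppose that
  \begin{equation*}
    \sum_j b_j\,da_j+\sum_i c_i\,\eta_{\kappa^i}=0,\qquad b_j,c_i\in E,
  \end{equation*}
  is a non-trivial relation. Then $c\ne0$, so
  $\kappa=\sum c_i\kappa^i(a)\ne0$. By~\eqref{eq:shadow} we have
  $\kappa^i(a)\cdot z=0$ on $W$, so $\kappa^i(a)\cdot dz$ lies in the
  span of the $da_j$. Hence $\kappa\cdot\omega$ lies in this span too.
  By~\eqref{eq:move} it vanishes, and therefore
  $\kappa\in\Lambda\otimes E$.

  Ranks are unchanged by field extension, so the spans of the $\kappa^i$
  and of $\Lambda$ over $\Qm(a)$ have a common non-zero vector. After
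  clearing denominators it has the form $\sum_\beta a^\beta m_\beta$
  with $m_\beta\in\Lambda$. Then
  \begin{equation*}
    \sum_\beta a^\beta\,(m_\beta\cdot z)=0\quad\text{in }E.
  \end{equation*}
  By~\eqref{eq:move} there are derivations $\partial_j$ of $E$ that
  annihilate $\Theta$ and satisfy $\partial_ja_i=\delta_{ij}$. By
  Lemma~\ref{lem:ax}(2) they annihilate each $m_\beta\cdot z$. Applying
  them repeatedly to the last identity, we find that every
  $m_\beta\cdot z$ vanishes on $W$. By~\eqref{eq:shadow} this
  contradicts the hypothesis on $\log y$.
\end{proof}

\subsection{Comparing scales}

Let $y\in\sR^n$ have positive coordinates. Put $z=\log y$ and
\begin{equation*}
  \cL=\{\kappa\in\K^n:\kappa\cdot z=0\}.
\end{equation*}
Let $\F$ be the field of quotients of values of admissible polynomials
at $(\alpha,y)$. The \emph{scales of $y$} are the rings $\cO(h)$ with
$h\in\F$ and $h\ge H$. There are finitely many of them. Indeed, if
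$\cO(H)\subsetneq\cO(h_1)\subsetneq\cdots\subsetneq\cO(h_t)$, then
Lemma~\ref{lem:dominant} shows inductively that $(h_1,\ldots,h_i)$ is
free for $\cO(h_i)$. So $t\le n+r$ by Lemma~\ref{lem:elim}. List the
scales of $y$ as
\begin{equation*}
  \cO(H)=\cO_0\subsetneq\cO_1\subsetneq\cdots\subsetneq\cO_t.
\end{equation*}

Every non-zero element of $\F$ is a unit of $\cO_t$. Hence the equations
$P$ of a shadow $W$ of $(\alpha,y)$ at this scale vanish at
$(\alpha,y)$ itself, and we take the germ there. Define the \emph{leaf}
of $y$ to be the germ at $y$ of
\begin{equation*}
  Y(y)=\{x:(\alpha,x)\in W,\ \kappa\cdot\log x=0
  \text{ for all }\kappa\in\cL\}.
\end{equation*}
It is internal, since a basis of $\cL$ suffices to define it.
By~\eqref{eq:shadow}, every admissible polynomial vanishing at
$(\alpha,y)$ vanishes on $\{\alpha\}\times Y(y)$. For the same reason,
any family of forms $da_j,\eta_\kappa,dy_i$ has constant rank on $W$.
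Hence $Y(y)$ is the germ of an analytic manifold, and it remains so if
some coordinates are held fixed. In either case the germ is cut out by a
subset of its defining equations whose gradients are independent.

\begin{Prop}[Valuation inequality]\label{prop:valuation}
  If $y$ has $t+1$ scales, then $\dim Y(y)\ge t$.
\end{Prop}

\begin{proof}
  For each scale $\cO_i$ consider the $\Qm$-subspaces
  \begin{equation*}
    A_i=\{m\in(\Qm)^n:e^{m\cdot z}\text{ is a unit of }\cO_i\},\qquad
    B_i=\{m\in(\Qm)^n:m\cdot z\in\fm_i\}.
  \end{equation*}
  We have $B_{i+1}\subset B_i\subset A_i\subset A_{i+1}$. For a subspace
  $C\subset(\Qm)^n$ put $\ell(C)=\dim_\K(\cL\cap\K C)$. Let $\tau_i$ be
  the largest length of a tuple $v$ in $\F\cap\cO_i$ such that
  $(\alpha,v)$ is free for $\cO_i$. Set
  \begin{equation*}
    \delta_i=\tau_i-\ell(A_i)+\ell(B_i).
  \end{equation*}
  We show that $\delta_0\ge0$, that $\delta_{i+1}\ge\delta_i+1$, and
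  that $\dim Y(y)\ge\delta_t$.

  We use the following construction twice. Let
  $B_i\subset C\subset A_i$. Choose moderate integer vectors
  $m_1,\ldots,m_q$ forming a basis of $C/B_i$, and put
  $u_l=y^{m_l}\in\F$. The $u_l$ are positive units of $\cO_i$, and their
  logarithms are $\Qm$-independent modulo $\fm_i$. Project
  $\cL\cap\K C$ to $\K C/\K B_i=\K^q$. By~\eqref{eq:K} we obtain
  $\ell(C)-\ell(B_i)$ independent vectors $\kappa$ with
  $\kappa\cdot\log u\in\fm_i$. So Proposition~\ref{prop:schanuel}
  applies to $u$ and these vectors.

  \emph{The first scale.} Take $i=0$ and $C=A_0$. By
  Proposition~\ref{prop:schanuel}, a shadow of $(\alpha,u)$ has
  dimension at least $r+\ell(A_0)-\ell(B_0)$. Its dimension is at most
  $r+\tau_0$, so $\delta_0\ge0$.

  \emph{Consecutive scales.} Write $\cO_{i+1}=\cO(h)$ with $h\in\F$, and
  put
  \begin{equation*}
    p=\ell(A_{i+1})-\ell(A_i),\qquad \rho=\ell(B_i)-\ell(B_{i+1}).
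  \end{equation*}
  We must show that $\tau_{i+1}\ge\tau_i+p+\rho+1$.

  First we choose a tuple $g$ in $\F$. If $A_{i+1}=A_i$, then $p=0$ and
  we take $g=(h)$. Otherwise let $g$ consist of the monomials $y^m$ for
  a basis of $A_{i+1}/A_i$ made of moderate integer vectors. In this
  case $p<\dim A_{i+1}/A_i$. Indeed, equality would give
  $A_{i+1}\subset\cL+\K A_i$, and then $A_{i+1}=A_i$ by~\eqref{eq:K}.
  In both cases $g$ has at least $p+1$ entries. They are units of
  $\cO_{i+1}$, and they satisfy the hypothesis of
  Lemma~\ref{lem:dominant} for $\cO_i$.

  Next apply the construction at the scale $\cO_{i+1}$ with $C=B_i$. We
  get a tuple $u$ and vectors $\kappa^1,\ldots,\kappa^\rho$. We may
  assume that the entries of the $\kappa^j$ are admissible polynomials
  in $a$. Each $u_l-1$ lies in $\F\cap\fm_i$ but not in $\fm_{i+1}$.
  Since the two scales are consecutive, $\cO(1/|u_l-1|)=\cO(h)$. Thus
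  there is a moderate $M_1\ge1$ with
  \begin{equation}\label{eq:small}
    |u_l-1|\le h^{-1/M_1}\quad\text{for all }l.
  \end{equation}

  Let $v$ be a tuple realizing $\tau_i$, and consider
  $w=(\alpha,u,v,g)$. Let $P$ be the equations of a shadow of $w$ at the
  scale $\cO_{i+1}$. The shadow has dimension $r+d$ with
  $d\le\tau_{i+1}$. By Proposition~\ref{prop:schanuel}, the matrix with
  rows $dP$, $da$ and $\eta_{\kappa^j}=\sum_l\kappa^j_l\,du_l/u_l$ has a
  minor of full row size that is a unit of $\cO_{i+1}$ at $w$.

  Let $T_M$ be the Taylor polynomial of $\log$ at $1$ of order $M$,
  where $M$ is moderate. Put
  \begin{equation*}
    \Phi_j=\sum_l\kappa^j_l(a)\,T_M(u_l),\qquad j=1,\ldots,\rho.
  \end{equation*}
  The polynomials $M!\,\Phi_j$ are admissible. Choose $R\in\cO_{i+1}$,
  large and independent of $M$, so that the above minor has absolute
  value at least $2/R$, and so that the first and second derivatives of
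  $(P,a-\alpha,\Phi)$ are bounded by $R$ on the ball of radius $1/R$
  about $w$. This is possible because $|u_l-1|\le1/2$ on that ball.
  By~\eqref{eq:small} we may also assume that, up to errors of at most
  $Rh^{-M/M_1}$, the map $(P,a-\alpha,\Phi)$ vanishes at $w$ and
  $d\Phi_j(w)$ equals $\eta_{\kappa^j}$ modulo the forms $da$.

  By Fact~\ref{fact:newton}, for every moderate $M_2$ there is a
  moderate $M$ for which this map has a zero
  $w'=(\alpha,u',v',g')$ with $|w'-w|\le h^{-M_2}$, at which
  $dP,d\Phi$ are independent. Choose $M_2$ so large that $v'\equiv v$
  and $g'_l/g_l\equiv1$ modulo $\fm_i$. By Lemma~\ref{lem:dominant}, the
  tuple $(\alpha,v',g')$ satisfies no non-zero admissible equation. By
  Lemma~\ref{lem:elim}, applied to $P$ and $M!\,\Phi$, any $r+d-\rho+1$
  coordinates of $w'$ do satisfy one. Therefore
  \begin{equation*}
    \tau_i+p+1\le d-\rho\le\tau_{i+1}-\rho,
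  \end{equation*}
  as required.

  \emph{The last scale.} Here $A_t=(\Qm)^n$. If $m\in B_t$ is an integer
  vector, then $y^m-1\in\F\cap\fm_t=\{0\}$, so $\eta_m=0$ on $W$. Hence
  the forms $\eta_\kappa$ with $\kappa\in\cL$ have rank at most
  $\ell(A_t)-\ell(B_t)$ on $W$. By Lemma~\ref{lem:elim} we have
  $\dim W\ge r+\tau_t$. It follows that $\dim Y(y)\ge\delta_t$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Suppose that the theorem fails for some format. Then for every $k$ there
is a formula of this format, of some degree $D_k$ and height $H_k$,
defining a number $c_k$ with $0<c_k<H_k^{-D_k^k}$. Passing to the
ultrapower we obtain $D$, $H$ and $c>0$ with $1/c\notin\cO(H)$.

Proposition~\ref{prop:limit} writes $c=d_{\{c\}}(0)$ as an iterated
limit of an expression $U(\lambda_1,\ldots,\lambda_s)$, with $s$
standard. Choose $\lambda_1,\ldots,\lambda_s\in\sR$ successively, so
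large that $c':=U(\lambda)$ lies between $c/2$ and $2c$, and that
\begin{equation}\label{eq:chain}
  \cO(H)\subsetneq\cO(1/c')\subsetneq\cO(\lambda_1)\subsetneq\cdots
  \subsetneq\cO(\lambda_s).
\end{equation}
By Proposition~\ref{prop:critical} with $n=0$, the number $c'$ is a
critical value of $G(\cdot\,;\lambda)$, where $G$ is a term given by an
admissible polynomial. Substitute $0$ for any vanishing coordinates of
the critical point. We may then assume that all its coordinates are
positive.

Let $\Sigma$ be the non-empty internal set of tuples
\begin{equation*}
  y=(\lambda,x,x^{\alpha_1},\ldots,x^{\alpha_r})
\end{equation*}
in which $x$ is a positive critical point of $G(\cdot\,;\lambda)$ with
value $c'$. Both $G$ and $G_i:=x_i\,\partial G/\partial x_i$ are
admissible polynomials in $(\alpha,y)$. So for every $y\in\Sigma$ the
field $\F$ contains $c'$ and $\lambda$. By~\eqref{eq:chain} and
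Proposition~\ref{prop:valuation} we get $\dim Y(y)\ge s+1$. Let
$Y_0(y)\subset Y(y)$ be the submanifold on which the first $s$
coordinates are fixed. Then $\dim Y_0(y)\ge1$ for all $y\in\Sigma$.

Choose $y\in\Sigma$ for which this dimension is least. We will lower it,
by an argument of the kind used in \cite{wilkie}. The germ $Y_0(y)$ is
cut out by equations $f=0$ with independent gradients. Each of them is
an admissible equation in $(\alpha,y)$, or a $\K$-linear equation in
$\log y$, or fixes one of the first $s$ coordinates. Let $J$ be a
maximal minor of $df$ that does not vanish at $y$. It is a quotient of
admissible polynomials in $(\alpha,y)$. Let $Z$ be the (internal)
connected component containing $y$ of the set $\{f=0,\ J\ne0\}$ in the
positive orthant.

The analytic manifold $Z$ has germ $Y_0(y)$ at $y$. On this germ the
first $s$ coordinates are constant and the $G_i$ vanish. The relations
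between the $x_i$ and their powers also hold there, because they come
from $\cL$. By analytic continuation all these identities hold on $Z$.
So $Z$ consists of critical points of $G(\cdot\,;\lambda)$. Hence $G$ is
constant on $Z$, and $Z\subset\Sigma$.

The positive function $\Psi=J^{-2}+\sum_l(y_l+1/y_l)$ is proper on $Z$.
Since $\dim Z\ge1$, we can make it non-constant by adding one of the
coordinates if necessary. Let $y'\in Z$ be a point where it attains its
minimum. The maximal minors of $(df,d\Psi)$ are quotients of admissible
polynomials and vanish at $y'$, so they vanish on $Y_0(y')$. The
equations $f=0$ also hold on $Y_0(y')$, by the definition of a leaf.
Thus $Y_0(y')$ lies in the critical set of $\Psi|_Z$, which is a proper
analytic subset of $Z$. Therefore $\dim Y_0(y')<\dim Y_0(y)$. This
contradiction proves the theorem.

\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:proof-generic}

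Fix $N$. There are $H^{\poly_N(D)}$ systems $f$ and polynomials $\chi$
for given $D,H$. Each $Z_f$ is compact, and it is null by Sard's
theorem. So almost every line parallel to $e_j$ meets $Z_f$ in a null
set. By Fact~\ref{fact:khov} such an intersection has $\poly_N(D)$
points. Hence $Z_f+[-\delta,\delta]e_j$ has measure at most
$\delta H^{\poly_N(D)}$.

A univariate polynomial of degree at most $D$ has absolute value at
least $\gamma^D$ times that of its leading coefficient, except within
distance $\gamma\le1$ of the real parts of its roots. By induction on
$r$, the set $\{|\chi|<\gamma^{rD}\}$ meets a unit cube in measure at
most $2rD\gamma$.

Take $\delta=\gamma^{rD}=H^{-D^k}$, and sum over all $f$, $\chi$, $j$
and $D,H\ge2$. The total tends to zero as $k\to\infty$, so almost every
$\alpha$ is Diophantine. For $r=1$, the points excluded for given $D,H$
lie in $H^{\poly_N(D)}$ intervals of radius at most $H^{-D^{k-1}}$. For
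every $\sigma>0$ the sum of the $\sigma$-th powers of all these radii
tends to zero as $k\to\infty$. This gives the statement on Hausdorff
dimension.

We now construct the explicit exponent, with $r=1$. It suffices to treat
$H$ that are powers of two. For each triple $(N,D,H)$ put
\begin{equation*}
  L=D^{k(N)}\log_2H,\qquad k(N)=C^N,
\end{equation*}
where $C$ is a large absolute constant. Then $L\ge128$, and each
quantity of the form $H^{\poly_N(D)}\poly_N(L)$ that occurs below is at
most $2^{L/100}$.

Let $f$ be an $(N,D,H)$-system. At a critical zero, any variable $x_m$
that is exponentiated satisfies $x_m\le\log_2H$. Replace $e^{x_m}$ by
$0$ for $x_m\le-3L$, and by a Taylor polynomial of degree $O(L)$ for
$-3L\le x_m\le\log_2H$. This changes the function and its derivative by
at most $2^{-3L}$. On each of the resulting $\const(N)$ boxes in
$[-H,H]^N$ we obtain a polynomial system $\tilde f$. Put
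$\varepsilon=2^{-2L}$. For each box and each $c\times c$ minor $\Delta$
of $d\tilde f$, let $S$ be the part of the box on which
\begin{equation*}
  |\tilde f_i|\le\varepsilon,\qquad |\Delta|\ge1/(2H),\qquad
  |\Delta'|\le\varepsilon
\end{equation*}
for all $i$ and all minors $\Delta'$ of size $c+1$ of $(da,d\tilde f)$.
The sets $a(S)$ cover $Z_f$.

Each $a(S)$ is short. Indeed, expanding a determinant gives
\begin{equation*}
  \Delta\,da=\sum_ib_i\,d\tilde f_i+\sum_l\pm\Delta'_l\,dx_l,
\end{equation*}
where the $\Delta'_l$ are minors of size $c+1$ and
$|b_i|\le H^{\poly_N(D)}$ on $S$. By Fact~\ref{fact:qe}, the map
$a:S\to a(S)$ has a section made of $\poly_N(L)$ points and smooth arcs,
on each of which all $x_l$ and $\tilde f_i$ are monotone. Integrating
along these arcs, we see that $a(S)$ has measure at most
$\varepsilon H^{\poly_N(D)}\poly_N(L)\le2^{-L}$.

Let $\Gamma(N,D,H)$ be the union of all the sets $a(S)$ and of the real
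parts of the roots of all the polynomials $\chi$. It is a union of at
most $2^{L/100}$ intervals, each of length at most $2^{-L}$. A number at
distance more than $2^{-L}$ from $\Gamma(N,D,H)$, for every triple, is
Diophantine.

Start with a closed dyadic interval of length $2^{-64}$ in $(1,2)$.
Given an interval of length $2^{-n}$, divide it into $2^n$ equal closed
parts. Discard each part that lies within $2^{-L}$ of $\Gamma(N,D,H)$
for a triple with $2n\le L<4n$. There are at most $(4n)^3$ such triples,
so at most $5(4n)^32^{n/25}<2^n$ parts are discarded. Keep the first
remaining part and continue with $2n$ in place of $n$. The intervals
shrink to a Diophantine number $\alpha$.

The condition for discarding a part is a disjunction of existential
sentences over the real field, which can be enumerated in space
$n^{O(1)}$. If new variables are introduced for the values and
derivatives of the Taylor polynomials, each sentence has length
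$n^{O(1)}$ with an absolute exponent. Such sentences are decidable in
polynomial space \cite{canny}. This completes the proof.

\subsection{Proof of Theorem~\ref{thm:decision}}\label{sec:proof-decision}

The theorem follows from Fact~\ref{fact:qe} and the case $n=0$, $L=2$ of
the next lemma.

\begin{Lem}\label{lem:approx}
  Let $\alpha$ be Diophantine and fix $\cF$. Given a formula of format
  $\cF$ defining $X\subset I^n$, and $L$ in unary, one can compute in
  polynomial time a semialgebraic function $\tilde d$ on $I^n$ with
  $|\tilde d-d_X|\le2^{-L}$. It is given by a formula over $\Z$ in
  $\const(\cF)$ variables.
\end{Lem}

\begin{proof}
  Compute $U$ as in Proposition~\ref{prop:limit}. Let
  $f_i(x;\lambda_1,\ldots,\lambda_i)$ be the partial limits, so that
  $f_0=d_X$ and $f_s=U$. Suppose that integers
  $\lambda_1,\ldots,\lambda_{i-1}$ have been chosen. Let $\theta_i$ be
  the infimum of the numbers $\theta\ge1$ such that
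  \begin{equation*}
    |f_i-f_{i-1}|\le2^{-L-1}/s\qquad
    \text{for all }x\in I^n\text{ and }\lambda_i\ge\theta.
  \end{equation*}
  It is finite, by uniform convergence. It is defined by a formula of
  format $\const(\cF)$, degree $\const(\cF)D$ and height
  $\const(\cF)H_i$, where
  $H_i=\max(H,2^L,\lambda_1,\ldots,\lambda_{i-1})$. By
  Theorem~\ref{thm:main} we have $\theta_i<H_i^{D^k}$, with $k$
  depending only on $\cF$ and $\alpha$. Put $\lambda_i=H_i^{D^k}$. After
  $s$ steps we have integers of polynomial bit length such that
  $|U(x;\lambda)-d_X(x)|\le2^{-L-1}$ on $I^n$.

  Each operation~\eqref{eq:ops} multiplies uniform errors by at most
  $\max(2,\lambda_1,\ldots,\lambda_s)$, and forming a basic expression
  does not increase them. So it suffices to approximate the numbers
  $\alpha_j$ and the functions $x^{\alpha_j}$ on $I$ within $2^{-b}$,
  for a polynomially bounded $b$. For $x\le2^{-b}$ use the value $0$.
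  For $2^{-m-1}<x\le2^{-m}$ with $0\le m<b$, use $O(b)$ terms of
  \begin{equation*}
    x^{\alpha_j}=2^{-m\alpha_j}\sum_{l\ge0}\binom{\alpha_j}{l}(2^mx-1)^l.
  \end{equation*}
  Sufficiently precise rational approximations of the coefficients are
  computed from polynomially many digits of $\alpha_j$. Substitute these
  piecewise polynomials in $U$, and replace minima over $I$ by infima.
  The result is $\tilde d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:betti}}\label{sec:proof-betti}

We recover the homology from two nested neighborhoods, as in \cite{cl}.
By Theorem~\ref{thm:decision} we may assume that $X$ is not empty, and
clearly we may assume that $n\ge1$. A point $x\in\R^n\setminus X$ is
critical for the Euclidean distance to $X$ if it lies in the convex hull
of its nearest points in $X$. There are finitely many critical values
\cite{bdls}. Let $w>0$ be the minimum of these values and $1$. By
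Carath\'eodory's theorem $w$ is defined by a formula of format
$\const(\cF)$. Theorem~\ref{thm:main} therefore gives
$w\ge H^{-\poly_\cF(D)}$.

For $0<t<t'<w$, the inclusion of the closed $t$-neighborhood of $X$ into
the closed $t'$-neighborhood is a homotopy equivalence \cite{grove}. For
small $t$ so is the inclusion of $X$, by o-minimal triangulation of the
distance function. Let $X^t$ be the part of the $t$-neighborhood that
lies in $I^n$. The neighborhood deformation retracts onto $X^t$, because
moving a point toward its nearest point in $I^n$ does not increase its
distance to any point of $X$. Thus $X\subset X^t$ is a homotopy
equivalence for all $0<t<w$.

Choose $\delta=2^{-L}$, with $L$ polynomially bounded, so that
$n(3n+2)\delta<w$. Take $\tilde d$ from Lemma~\ref{lem:approx}. Let
$S_1$ and $S_2$ be the closures of $\{\tilde d\le2\delta\}$ and
$\{\tilde d\le(3n+1)\delta\}$. Then
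\begin{equation*}
  X\subset S_1\subset X^{3n\delta}\subset S_2\subset X^{n(3n+2)\delta}.
\end{equation*}
It follows that the rank of $H_i(S_1;\Q)\to H_i(S_2;\Q)$ is the $i$-th
Betti number of $X$. By Fact~\ref{fact:qe} the pair $(S_2,S_1)$ can be
triangulated in polynomial time, and the ranks are then found by linear
algebra.

\end{document}
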